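\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\p}{\partial}
\newcommand{\s}{\mathfrak s}
\newcommand{\TT}{\mathbb T}
\newcommand{\VV}{\mathbf V}
\newcommand{\Am}{\mathsf A}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title{\bf Sharp cusps and uniqueness in shock development\\ for 2D Euler with azimuthal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
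\maketitle

\begin{abstract}
We consider smooth solutions of the 2D compressible Euler equations with azimuthal symmetry which form a nondegenerate pre-shock. The adiabatic exponent $\gamma>1$ is arbitrary, and so are the entropy, the vorticity and the amplitude. We construct the shock that grows out of the pre-shock. We prove that the resulting flow is the only continuation among bounded azimuthal entropy solutions with strong traces, a class which contains all BV entropy solutions. We then compute the exact order and the leading coefficient of each singularity. The shock curve is $C^{2,\frac12}$ and no better. Across the weak contact, pressure and normal velocity are exactly $C^{2,\frac12}$. This, and the corresponding result on the slow acoustic characteristic, prove the regularity conjectured by Buckmaster, Drivas, Shkoller and Vicol. The slow acoustic cusp is a rarefaction if $\gamma\le\frac53$ and a compression if $\gamma>\frac53$. It is $C^{1,\frac12}$ for every $\gamma$ except $\frac53$, where it is $C^{1,\frac56}$.
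\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The first singularity of a steepening compressible flow is typically a $C^{\frac13}$ cusp, the \emph{pre-shock}. A shock grows out of it, and the young shock sends two weaker singularities back into the gas. For the two-dimensional Euler equations in azimuthal symmetry, and for every adiabatic exponent, we determine:
\begin{itemize}
\item which weak solutions can \emph{continue} the flow past the pre-shock;
\item the \emph{order, sign and size} of the singularities that emerge from it.
\end{itemize}

\subsection{The compressible Euler equations}
The equations are
\begin{equation}\label{euler}
\p_t\rho+\operatorname{div}(\rho u)=0,\qquad \p_t(\rho u)+\operatorname{div}(\rho u\otimes u+pI)=0,\qquad \p_tE+\operatorname{div}((E+p)u)=0,
\end{equation}
with $E=\frac12\rho|u|^2+\frac p{\gamma-1}$ and $p=\frac1\gamma\rho^\gamma e^S$. Put $\alpha=\frac{\gamma-1}2$. A flow on $\{r>0\}$ has \emph{azimuthal symmetry} if
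\begin{equation}\label{sym}
u_r=ra,\qquad u_\theta=rb,\qquad \rho=r^{1/\alpha}R,\qquad p=r^{\gamma/\alpha}P,\qquad S=k,
\end{equation}
where $a,b,R,P,k$ depend only on $(\theta,t)$. We use the unknown $U=(b,\Pi,k,a)\in\mathbb R^4$, with
\[
P=\tfrac1\gamma e^{\gamma\Pi},\qquad R=e^{\Pi-k/\gamma},\qquad c=e^{\alpha\Pi+k/(2\gamma)}.
\]
The sound speed is $rc$ and the vorticity is $\omega=2b-a_\theta$. The wave speeds are $\lambda_1=b-c$, $\lambda_2=b$ and $\lambda_3=b+c$.

\subsection{Prior results on shock development}
Shocks issuing from a pre-shock were constructed by Lebaud \cite{Le} for the $p$-system, and by Yin \cite{Yi} and Christodoulou--Lisibach \cite{ChLi} in spherical symmetry. General one-dimensional systems were treated by Ding--Yin \cite{DY} and Yin--Zhu \cite{YZ}; the latter obtain a $C^2$ shock curve, and uniqueness under pointwise bounds on derivatives. Christodoulou \cite{Ch} solved the restricted problem without symmetry. Cialdea--Shkoller--Vicol \cite{CSV} connected a pre-shock to Guderley's implosion. For the classical solution near a pre-shock, see \cite{ShVi,AS,ACG}.

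The closest work is that of Buckmaster, Drivas, Shkoller and Vicol \cite{BDSV}, who gave a rigorous description of the weak discontinuities predicted by Landau and Lifshitz \cite[\S96]{LL}. They take $\gamma=2$ and isentropic azimuthal data whose subdominant Riemann variable vanishes. They construct a $C^2$ shock curve $\s$, and find $C^{1,\frac12}$ cusps on a $\lambda_2$-characteristic $\s_2$ and on a $\lambda_1$-characteristic $\s_1$. Uniqueness is proved among solutions with one shock that obey the same quantitative bounds. For the fields that are smoother than $C^{1,\frac12}$ they bound two derivatives, and they conjecture $C^{2,\frac12}$ regularity \cite[\S3.4]{BDSV}.

Uniqueness of shocks among large entropy solutions with strong traces has been studied by the relative entropy method \cite{Da,DiP} with shifts \cite{LV}. Krupa \cite{Kr} treats balance laws when the shock strength is bounded below and the solution is Lipschitz on each side. Both conditions fail at a pre-shock. The results of \cite{CKV,CFK} concern small BV solutions of conservation laws without sources.

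\subsection{Statement of the main results}
The precise version of the following statement is Theorem~\ref{thm:main}.

\begin{theorem}[Main result for 2D Euler, abbreviated]\label{thm:soft}
Let $\gamma>1$. Suppose that a smooth azimuthal solution of \eqref{euler} forms a nondegenerate pre-shock at $t=0$; this happens for a nonempty open set of smooth data. Then the solution continues for a short time with one shock $\s$. It is $C^\infty$ away from $\s$ and from two characteristics $\s_1<\s_2<\s$.
\begin{itemize}
\item The continuation is unique among bounded azimuthal entropy solutions with strong traces. In particular it is unique among BV entropy solutions, of any size.
\item The shock curve is $C^{2,\frac12}$ up to $t=0$, and no better.
\item The regularity across the characteristics is as follows.
\begin{center}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccc}
& $\s_2$ & $\s_1$, $\gamma\ne\frac53$ & $\s_1$, $\gamma=\frac53$\\\hline
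$\rho$ & $C^{1,1/2}$ & $C^{1,1/2}$ & $C^{1,5/6}$\\
$u_\theta,\ p$ & $C^{2,1/2}$ & $C^{1,1/2}$ & $C^{1,5/6}$\\
$u_r,\ S$ & $C^{1,1/2}$ & $C^{2,1/2}$ & $C^{2,5/6}$
\end{tabular}
\end{center}
All entries are optimal. For $u_r$ on $\s_1$ this requires $\omega+2c\neq0$ at the pre-shock, and for $S$ on $\s_1$ it requires $\p_\theta S\ne0$ there.
\item The cusp on $\s_1$ lowers the pressure and the density if $\gamma\le\frac53$, and raises them if $\gamma>\frac53$.
\end{itemize}
\end{theorem}

\begin{remark}[The threshold $\frac53$]
The same threshold appears in von Neumann's analysis of overtaking shocks; see \cite{CEJ}. At $\gamma=\frac53$ the shock emits no acoustic wave to leading order. The exponent $\frac56$ has a different origin: the incoming compression wave scatters off the entropy cusp. For $\gamma=2$, the wave called a weak rarefaction in \cite{BDSV} compresses the gas. This agrees with the sign of $z_{\theta\theta}$ in \cite[Theorem 6.1]{BDSV}; the signs of $\p_\theta^2u_\theta$ and $\p_\theta^2\rho$ in \cite[Theorem 7.2(vi)]{BDSV} should be reversed.
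\end{remark}

\begin{remark}[Scope]
We do not remove the symmetry or the nondegeneracy assumption, and the competing solutions are also azimuthal. Our data are $C^\infty$, whereas \cite{BDSV} needs only $C^4$.
\end{remark}

\section{Jump conditions and relative energy}

\subsection{The Rankine--Hugoniot conditions}
On a front $\theta=\s(t)$ the powers of $r$ cancel, and the jump conditions are those of planar flow. We write $\jump f=f^--f^+$, where $-$ is the left side.

Fix $U^+$ and a speed $\sigma=b^++c^+M$ with $M\ge1$. Besides $U^-=U^+$, the jump conditions have exactly one solution, and the two coincide only for $M=1$. In terms of $\epsilon=\jump\Pi$ it is given by $M^2=1+\frac{\gamma+1}{2\gamma}(e^{\gamma\epsilon}-1)$ and
\begin{equation}\label{RH}
\Psi(U^-,U^+):=\bigl(\jump b-c^+\mathcal B(\epsilon),\ \jump k-\mathcal K(\epsilon),\ \jump a\bigr)=0,
\end{equation}
where $\mathcal B=\frac{e^{\gamma\epsilon}-1}{\gamma M}$ and $\mathcal K=\gamma\epsilon-\gamma\log\frac{(\gamma+1)M^2}{(\gamma-1)M^2+2}$. For $\epsilon>0$ this is an entropy producing Lax shock. Taylor expansion gives $M=1+\frac{\gamma+1}4\epsilon+O(\epsilon^2)$ and
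\begin{equation}\label{BK}
\mathcal B=\frac{e^{\alpha\epsilon}-1}\alpha+\frac{(\gamma+1)(5-3\gamma)}{96}\epsilon^3+O(\epsilon^4),\qquad
\mathcal K=\frac{\gamma(\gamma^2-1)}{12}\epsilon^3+O(\epsilon^4).
\end{equation}
Let $r_3=(1,\frac1c,0,0)$ and $r_1=(1,-\frac1c,0,0)$, and let $D_\pm$ be the derivative in $U^\pm$. By \eqref{BK},
\begin{equation}\label{DPsi}
D_+\Psi\,r_3^+=\epsilon^2\phi_1,\qquad D_-\Psi\,r_3^-=\epsilon^2\phi_2+\jump k\phi_3,
\end{equation}
with smooth $\phi_i$. When \eqref{RH} holds, the shock speed equals
\begin{equation}\label{sigma}
\sigma(U^-,U^+):=\tfrac12\bigl(b^++c^+M(\epsilon)+b^-+c^-M(-\epsilon)\bigr).
\end{equation}
This function is smooth and symmetric, so $\sigma=\frac12(\lambda_3^-+\lambda_3^+)+O(|\jump U|^2)$.

\subsection{The relative energy}
Let $\Theta=c^2/(2\alpha\gamma)$ be the temperature. For a state $V=(b,\Pi,k,a)$ and a reference state $U_0$, write $\delta f=f(V)-f(U_0)$ and set
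\[
\mathcal I=R(\delta\Theta-\Theta_0\,\delta k)+P_0\Bigl(1-\frac R{R_0}\Bigr),\quad
H(V|U_0)=\tfrac12R(\delta b^2+\delta a^2)+\mathcal I,\quad F(V|U_0)=bH+\delta P\,\delta b.
\]
The pair $(H,F)$ is $-\Theta_0(Rk,Rkb)$ plus an affine combination of the conserved densities and their fluxes. On bounded sets $H$ is comparable to $|V-U_0|^2$, and $|F|\le LH$ for some $L$. Moreover
\begin{equation}\label{Hquad}
H=\tfrac12R_0\bigl(\delta b^2+c_0^2\delta\Pi^2+\delta a^2+\tfrac{\Theta_0}\gamma\delta k^2\bigr)+O(|V-U_0|^3),\qquad F-\lambda_3(U_0)H\le C|V-U_0|^3.
\end{equation}
Minimizing $\mathcal I/R$ over the density at fixed $k$ gives
\begin{equation}\label{Ilow}
\mathcal I\ge\gamma R\Theta_0\bigl(e^{\delta k/\gamma}-1-\delta k/\gamma\bigr).
\end{equation}
The next lemma is an explicit form of an identity of DiPerna \cite{DiP}.

\begin{lemma}\label{lem:flux}
Let $V$ and $\hat U$ be the states behind two shocks running into the same state $U^+$, with speeds $\sigma,\hat\sigma$ and Mach numbers $M,\hat M\ge1$. Put $\Phi(M)=M\mathcal K$. Then
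\[
(F-\sigma H)(V|\hat U)=\hat\Theta R^+c^+\int_{\hat M}^M(M-m)\Phi''(m)\,dm .
\]
Here $\Phi''(m)>0$ for $m>1$, and $\Phi''(m)=\frac{32\gamma(\gamma-1)}{(\gamma+1)^2}(m-1)+O((m-1)^2)$.
\end{lemma}
\begin{proof}
By the jump conditions, the left side equals $(F-\sigma H)(U^+|\hat U)+\hat\Theta R^+c^+\Phi(M)$. The first term is affine in $M$, and the sum vanishes to second order at $\hat M$. This gives the identity. The rest follows from
\[
\Phi'=\mathcal K+M\frac{d\mathcal K}{dM},\qquad M\frac{d\mathcal K}{dM}=4\gamma(\gamma-1)\,\frac{M^2-1}{2\gamma M^2-\gamma+1}\cdot\frac{M^2-1}{(\gamma-1)M^2+2},
\]
since both fractions are nonnegative and increasing for $M\ge1$.
\end{proof}

\section{Azimuthal symmetry}

\subsection{The equations and their differentiated form}
Under \eqref{sym}, the system \eqref{euler} becomes the planar Euler system in $(\theta,t)$, with tangential velocity $a$ and smooth source terms. Let $L_i=\p_t+\lambda_i\p_\theta$. Classical solutions satisfy
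\begin{equation}\label{azi}
L_2b+c^2\Pi_\theta=-2ab,\qquad L_2\Pi+b_\theta=-\tfrac\gamma\alpha a,\qquad L_2k=0,\qquad L_2a=b^2-a^2-\tfrac1\alpha c^2 .
\end{equation}
We call the vector of right sides $G(U)$. Following John \cite{Jo} and \cite{BDSV}, we decompose the gradient:
\[
N=\tfrac12(b_\theta+c\Pi_\theta),\qquad Z=\tfrac12(b_\theta-c\Pi_\theta),\qquad K=k_\theta,\qquad A=a_\theta .
\]
Put $Y=(Y_1,Y_2)$ with $Y_1=Z$ and $Y_2=(K,A)$. Then $U_\theta=Nr_3+\mathcal RY$, where $\mathcal RY=Zr_1+(0,0,K,A)$. We have $b_\theta=N+Z$ and $c_\theta=\alpha(N-Z)+\frac{c}{2\gamma}K$. Differentiating \eqref{azi} gives
\begin{equation}\label{diff}
\begin{aligned}
L_3N&=-N\p_\theta\lambda_3+\tfrac c{4\gamma}K\bigl(b_\theta+\tfrac\gamma\alpha a\bigr)-\p_\theta\bigl(ab+\tfrac\gamma{2\alpha}ac\bigr),\\
L_1Z&=-Z\p_\theta\lambda_1-\tfrac c{4\gamma}K\bigl(b_\theta+\tfrac\gamma\alpha a\bigr)-\p_\theta\bigl(ab-\tfrac\gamma{2\alpha}ac\bigr),\\
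L_2K&=-b_\theta K,\qquad\qquad L_2A=-b_\theta A+\p_\theta\bigl(b^2-a^2-\tfrac1\alpha c^2\bigr).
\end{aligned}
\end{equation}
The right sides are quadratic polynomials in $(N,Y)$. The only term containing $N^2$ is $-N\p_\theta\lambda_3$. We shall also use that $\Upsilon=R^{-1}(K,\omega)$ satisfies an equation free of $N$ and $Z$:
\begin{equation}\label{Ups}
L_2\Upsilon=\mathcal M(U)\Upsilon,\qquad \mathcal M=\frac1\alpha\begin{pmatrix}\gamma a&0\\ c^2/\gamma&a\end{pmatrix}.
\end{equation}

\subsection{Pre-shocks, entropy solutions, and cusps}
Let $U$ be a smooth solution on $\TT\times[T_0,0)$. Define the fast characteristics by $\eta_t=\lambda_3(\eta,t)$ and $\eta(x,T_0)=-x$, so that \emph{the label $x$ increases to the left}. Put $J=-\eta_x>0$. If $U$ and $Y$ are bounded, then $J$ extends smoothly to $t=0$, by Theorem~\ref{thm:form} below.

\begin{definition}\label{def:pre}
The solution forms a \emph{nondegenerate pre-shock} at $t=0$ if $U$ and $Y$ are bounded, $J(\cdot,0)$ vanishes at exactly one label, and $J_{xx}>0$ there.
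\end{definition}

We place the pre-shock at $\theta=0$ and mark values there by $*$. We shall see that, for some $\beta>0$,
\[
\lambda_3(\theta,0)=\lambda_*-\beta^{2/3}\theta^{1/3}+O(|\theta|^{2/3}).
\]

\begin{definition}\label{def:ent}
An \emph{entropy solution with strong traces} is a bounded weak solution $V=(b,\Pi,k,a)$ on $\TT\times[T_0,\bar t]$ with the following two properties. First, for $\chi=\min(k,k_0)$ and every $k_0\in\mathbb R$,
\begin{equation}\label{entineq}
\p_t(R\chi)+\p_\theta(Rb\chi)+\tfrac\gamma\alpha aR\chi\ge0
\end{equation}
in the weak sense, including the initial data. Second, for each Lipschitz curve $h$ there are $V^\pm(t)$ with
\[
\lim_{\delta\to0}\int\operatorname*{ess\,sup}_{0<y<\delta}|V(h(t)\pm y,t)-V^\pm(t)|\,dt=0.
\]
\end{definition}

The trace property is that of \cite{LV}. A bounded BV solution satisfying \eqref{entineq} just for $\chi=k$ belongs to this class. Indeed, it has one-sided limits for a.e.\ $t$. By Vol'pert's chain rule, the left side of \eqref{entineq} is carried by the jump set, where it has the same sign for all increasing $\chi$.

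\begin{definition}\label{def:cusp}
Let $\nu>0$ be a non-integer and $n=\lfloor\nu\rfloor$. A function $f$ has a \emph{cusp of order $\nu$ and amplitude $\Am[f]$} at $\s_i(t)$ if $f(\cdot,t)$ is $C^n$ near $\s_i(t)$, is $C^{n+1}$ up to $\s_i(t)$ from the left, and
\[
\p_\theta^{n+1}\bigl(f-\Am[f](\theta-\s_i)^\nu\bigr)=o\bigl((\theta-\s_i)^{\nu-n-1}\bigr)\qquad\text{as }\theta\downarrow\s_i(t).
\]
\end{definition}

Such a function is $C^{n,\nu-n}$ near $\s_i(t)$, and it is no better if $\Am[f]\ne0$.

\subsection{Main result in azimuthal symmetry}
Define the constants
\[
\mathsf e=\frac{4\beta}{(\gamma+1)c_*},\quad
\mathsf k=\frac{\gamma(\gamma^2-1)}{12}\mathsf e^3,\quad
\mathsf z=\frac{(\gamma+1)(5-3\gamma)}{192}\mathsf e^3,\quad
\mathsf m=\frac{(\gamma+1)^2(3\gamma-1)}{384}c_*\mathsf e^3 .
\]
We write $f\approx g$ for $f=(1+O(t^{1/3}))g$, and $B(\cdot,\cdot)$ is the Beta function.

\begin{theorem}[Main result in azimuthal symmetry]\label{thm:main}
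Let $\gamma>1$, and let $U$ form a nondegenerate pre-shock. There are $\bar t>0$, a continuation of $U$ to $[0,\bar t]$, and curves $\s_1<\s_2<\s$ issuing from the origin, such that the following hold for $0<t\le\bar t$.
\begin{enumerate}
\item The curve $\s$ is a Lax shock and $\s_i$ is a $\lambda_i$-characteristic. The three curves are smooth. The solution is smooth off these curves, and up to $\s$ from both sides.
\item $U$ is the only entropy solution with strong traces that has the data $U(\cdot,T_0)$.
\item We have $\jump\Pi=\mathsf e\,t^{1/2}+O(t)$, $\jump k=\mathsf k\,t^{3/2}+O(t^2)$, and
\begin{equation}\label{sexp}
\s(t)=\lambda_*t+\tfrac12\ddot\s(0)t^2+\tfrac15\mathsf m\,t^{5/2}+O(t^3).
\end{equation}
This expansion may be differentiated three times.
\item On $\s_2$, the functions $k,R,a$ have cusps of order $\frac32$, and $b,\Pi$ have cusps of order $\frac52$. The amplitudes are all nonzero, and
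\begin{gather*}
\Am[k]\approx\mathsf k\,c_*^{-3/2},\qquad \Am[R]=-\tfrac R\gamma\Am[k],\qquad \Am[a]\approx-\tfrac{c_*^2t}{\alpha\gamma}\Am[k],\\
\tfrac52\Am[b]=-\tfrac\gamma\alpha\Am[a],\qquad \tfrac52\Am[\Pi]=-\tfrac1\gamma\Pi_\theta\Am[k]-\tfrac{2b}{c^2}\Am[a].
\end{gather*}
\item Let $\nu=\frac32$ if $\gamma\ne\frac53$, and $\nu=\frac{11}6$ if $\gamma=\frac53$. On $\s_1$, the functions $\Pi,b,R$ have cusps of order $\nu$, with $\Am[b]=-c\,\Am[\Pi]$, $\Am[R]=R\,\Am[\Pi]$, and
\[
\Am[\Pi]\approx-(2c_*)^{-\nu}\times\begin{cases}\mathsf z,&\gamma\neq\frac53,\\[2pt] \frac{3^{1/3}}{330}B(\frac13,\frac12)\,\mathsf e^{11/3},&\gamma=\frac53.\end{cases}
\]
The functions $k$, $a$ and $w=b+c/\alpha$ have cusps of order $\nu+1$, with
\[
\bigl(\Am[k],\Am[a],\Am[w]\bigr)=\frac{\Am[b]}{(\nu+1)c}\bigl(-k_\theta,\ \omega+2c,\ (\alpha-1)N+O(1)\bigr).
\]
\end{enumerate}
On $\s_1$ and on $\s_2$, the quantity $-N$ is comparable to $t^{-2/3}$.
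\end{theorem}

\subsection{Outline of the proof}
\noindent{\bf Step 1: unfolding.} In the coordinates $(x,t)$ the solution is smooth through the pre-shock (Section~\ref{sec:form}). This idea goes back to Lebaud, Alinhac and Christodoulou; see also \cite{ShVi,ACG}.

\step{Step 2: the shock.} We use $x$ as the evolution variable. The shock then solves a stable singular ODE, and a fixed point argument gives the solution (Section~\ref{sec:dev}).

\step{Step 3: uniqueness.} We follow the leading edge of the region in which a competitor differs from the classical solution, and translate our solution so that its shock lies on that edge. The relative energy then grows at most like $t^{7/5}$. It is a priori $O(t^{3/2})$, so it vanishes.

\step{Step 4: the cusps.} Smoothness off the three curves follows by an induction that gains one derivative in each cycle. The amplitudes are computed by transporting second derivatives from the shock (Section~\ref{sec:cusp}).

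\section{Shock formation in characteristic coordinates}\label{sec:form}

From now on, a function written with arguments $(x,t)$ is composed with $\eta$. Set
\[
W=JN,\qquad Q=(U,J,W),\qquad \VV=(Q,Y).
\]
Let $g_1=2c$, $g_2=c$, $\mathsf g=\operatorname{diag}(2c,c,c)$ and $\mu_j=J/g_j$. Then $L_3=\p_t$, and $\mathcal D_j:=\p_x+\mu_j\p_t=\mu_jL_j$ for $j=1,2$. The equations \eqref{azi} and \eqref{diff} become
\begin{equation}\label{unf}
\begin{gathered}
\p_tU=G+\mathcal R\mathsf gY,\qquad \p_tJ=(1+\alpha)W+J\bigl((1-\alpha)Z+\tfrac c{2\gamma}K\bigr),\\
\p_tW=\mathcal F_3(\VV),\qquad \mathcal D_jY_j=\mathcal F_j(\VV)\quad(j=1,2).
\end{gathered}
\end{equation}
The $\mathcal F_j$ are smooth and linear in $(J,W)$. They are supplemented by $\eta_t=\lambda_3$ and the constraints
\begin{equation}\label{constr}
\Delta:=\p_xU+Wr_3+J\mathcal RY=0,\qquad \eta_x+J=0 .
\end{equation}
The constraints propagate along the lines $x=\text{const}$. Indeed, by \eqref{unf}, $\p_t\Delta$ equals $D_U(G+\mathcal R\mathsf gY)\Delta$ plus a function of $\VV$ which is polynomial in $J$. That function vanishes identically, because every value of $\VV$ with $J>0$ is attained by a local solution of \eqref{azi}. Also $\p_t(\eta_x+J)=\nabla\lambda_3\cdot\Delta$. Where $J>0$, a solution of \eqref{unf}--\eqref{constr} defines a solution of \eqref{azi}.

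\begin{theorem}[Shock formation]\label{thm:form}\leavevmode
\begin{enumerate}
\item If $U$ is smooth on $\TT\times[T_0,0)$ and $U,Y$ are bounded, then $\eta$ and $\VV$ extend smoothly to $t=0$.
\item At a nondegenerate pre-shock they extend to a smooth solution $\bar\eta,\bar\VV$ of \eqref{unf}--\eqref{constr} in a full neighborhood of that point. After an affine change of label the point is the origin, $\bar W(0)=-\frac\beta{1+\alpha}<0$, and
\begin{equation}\label{nf}
\bar\eta=\lambda_*t-\beta(x^3-xt)+O(x^4+x^2|t|+t^2),\qquad \bar J=\beta(3x^2-t)+O(|x|^3+|xt|+t^2).
\end{equation}
\item For each $\gamma>1$, a nonempty open set of smooth data leads to a nondegenerate pre-shock.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The pair $(J,W)$ solves a linear ODE in $t$ with bounded coefficients, so $\VV$ is bounded. Suppose that $\p_t^l\VV$ is bounded for $l<n$. Then $\p_t^nQ$ is bounded, and $|\mathcal D_j\p_t^nY_j|\le C(|\p_t^nY|+1)$. The backward $1$-characteristic from any point reaches $t=T_0$ within a bounded range of $x$, and backward $2$-characteristics stay below it. Gr\"onwall's inequality in $x$, in the region below this curve, bounds $\p_t^nY$. Derivatives in $x$ are now bounded by induction. For $Y$ we use the equation, and for $Q$ we differentiate the ODE.

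(ii) Translate the label of the pre-shock to $0$. Near the origin, \eqref{unf} is a diagonal hyperbolic system for the time function $t+x$. Extend $\VV$ smoothly in any way, and use the extension as Cauchy data on $t+x=-\delta$. The existence time is uniform as $\delta\to0$, so for small $\delta$ the solution covers a neighborhood of the origin. Since $J\ge0$ for $t\le0$, backward characteristics do not leave $\{t\le0\}$. Hence the solution agrees with $\VV$ there, and \eqref{constr} propagates. At the origin $J=J_x=0$. Also $W\neq0$, since $(J,W)$ solves a linear ODE. Thus $J_t<0$. Rescaling $x$ so that $J_{xx}=-6J_t$ gives \eqref{nf}.

(iii) Dilating $(\theta,t)$ replaces $G$ by $\varepsilon G$. For $\varepsilon=0$ take a fast simple wave, constant outside a compact set, whose initial $\p_\theta\lambda_3$ has a unique, nondegenerate, negative minimum. Then $Y=0$, $J$ is affine in $t$, and Definition~\ref{def:pre} holds. Now perturb $\varepsilon$ and the data. Away from the blowup point the solution depends continuously on them. So does the solution in (ii), because a neighborhood of that point is determined by a compact piece of the line $t+x=-\delta$ lying before the blowup time. The nondegenerate first zero of $J$ persists by the implicit function theorem.
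\end{proof}

The solutions of \cite[\S4]{BDSV} with $C^\infty$ data satisfy Definition~\ref{def:pre}. For them $Z=K=0$, $A$ is bounded, and the third derivative of the flow at the blowup label is nonzero.

\section{Shock development}\label{sec:dev}

In this section we prove the following.

\begin{theorem}[Existence and uniqueness]\label{thm:dev}
A nondegenerate pre-shock has a continuation to some $[0,\bar t]$ which is $C^1$ for $t>0$ on each side of one Lax shock $\s$. It is unique in the class of Definition~\ref{def:ent}.
\end{theorem}

Away from the origin the continuation is the classical one, so we work near the origin. Ahead of the shock the solution will be $\bar U$, with labels $x<0$. Behind the shock the labels are $x>0$.

\subsection{Definitions}
We write $\tilde f=f-\bar f$, the difference being taken at the same $(x,t)$. For a function of one variable, $f=O_n(x^l)$ means that $f^{(i)}=O(x^{l-i})$ for $0\le i\le n$. Let
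\[
\Omega=\{0\le x\le\delta,\ 0\le t\le2x^2\},
\]
and let $\|\cdot\|$ be the norm of $L^{3/2}(0,2x^2)$ in the variable $t$. Let $\mathfrak K$ be the set of continuous $Y:\Omega\to\mathbb R^3$ such that
\begin{equation}\label{K}
\tilde Y(x,0)=0,\qquad \|\p_t\tilde Y(x,\cdot)\|\le\Lambda x^{1/3},\qquad \|\p_x\tilde Y(x,\cdot)\|\le\Lambda x^{4/3}\quad\text{for a.e.\ }x.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{K1}
|\tilde Y|\le\int|\p_t\tilde Y|\,dt\le2\Lambda x,\qquad \int|\p_x\tilde Y|\,dt\le2\Lambda x^2 .
\end{equation}
The elements of $\mathfrak K$ are uniformly H\"older continuous on each set $\{x\ge x_0>0\}$. Hence $\mathfrak K$ is convex and compact in $C(\Omega)$. Constants may depend on $\Lambda$, except for $\mathsf y$ and $C_0$ below. We choose $\Lambda$ first, and then $\delta$.

\subsection{A given \texorpdfstring{$Y$}{Y} determines the shock}
Fix $Y\in\mathfrak K$.

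\step{The fast variables.} Solve the ODEs for $Q$ in \eqref{unf}, with $Q=\bar Q$ at $t=0$. By \eqref{K1} and Gr\"onwall's inequality,
\begin{equation}\label{Qt}
|\tilde Q|+x|\p_x\tilde Q|+x^2|\p_t\tilde Q|\le Cx^3 .
\end{equation}
In the equation for $J$, the variable $Y$ is multiplied by $J=O(x^2)$. Therefore \eqref{Qt} holds for $\tilde J$ with $x^5$ on the right. In particular $J$ is comparable to $x^2$ in $\Omega$.

\step{The shock curve.} Suppose that the labels $x$ and $-\zeta(x)$ meet the shock at time $T(x)$. The superscript $-$ denotes values of $\VV$ at $(x,T)$, and $+$ denotes values of $\bar\VV$ at $(-\zeta,T)$. Both $\eta(x,T)$ and $\bar\eta(-\zeta,T)$ move with the speed \eqref{sigma} if
\begin{equation}\label{ode}
T'=\frac{J^-}{\lambda_3^--\sigma},\qquad \zeta'=\frac{(\sigma-\lambda_3^+)T'}{J^+}.
\end{equation}
Put $T=x^2(1+\tau_1)$ and $\zeta=x(1+\tau_2)$. By \eqref{nf} and \eqref{Qt}, for small $\tau$ the system reads
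\[
x\tau_1'=2\,\frac{2-\tau_1}{2+\tau_2}-2-2\tau_1+O(x),\qquad
x\tau_2'=\frac{2-\tau_1}{3(1+\tau_2)^2-1-\tau_1}-1-\tau_2+O(x).
\]
The error terms are Lipschitz in $\tau$ with constant $O(x)$. The linear part is $(-3\tau_1-\tau_2,\,-4\tau_2)$, with eigenvalues $-3$ and $-4$. So Duhamel's formula from $x=0$ is a contraction in the norm $\sup|\tau|/x$. We obtain a unique solution with $\tau=O_1(x)$. Inserting it in \eqref{ode} gives
\begin{equation}\label{Tz}
\begin{gathered}
T=x^2+O_2(x^3),\qquad \zeta=x+O_2(x^2),\qquad \epsilon=\mathsf e\,x+O_1(x^2),\\
J^\pm=2\beta x^2+O_1(x^3),\qquad \sigma-\lambda_3^\pm=\pm\beta x+O_1(x^2).
\end{gathered}
\end{equation}

\step{The data on the shock.} For a solution of \eqref{azi}, the derivative of $U$ along a curve of speed $\sigma$ is
\[
\dot U=G+(\sigma-\lambda_3)\tfrac WJr_3+\mathcal R(\sigma-\lambda_3+\mathsf g)Y .
\]
We define $Y^\flat(x)$ as the value of $Y^-$ for which
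\begin{equation}\label{bc}
D_-\Psi\,\dot U^-+D_+\Psi\,\dot U^+=0 .
\end{equation}
This is a linear equation for $Y^-$. At the origin $D_+\Psi=-D_-\Psi$, and $D_-\Psi\,\mathcal R\mathsf g$ is invertible. Since $\p_x\bar k=-\bar J\bar K$, we have $\jump k=O_1(x^3)$. Hence, by \eqref{DPsi} and \eqref{Tz}, the terms of \eqref{bc} containing $W/J$ are of the form $\text{const}\cdot x+O_1(x^2)$. All other coefficients are smooth functions of $U^\pm$ and $Y^+$. Consequently
\begin{equation}\label{Yb}
Y^\flat(x)-\bar Y(x,T)=\mathsf y\,x+O_1(x^2),
\end{equation}
where the vector $\mathsf y=(\mathsf y_Z,\mathsf y_K,\mathsf y_A)$ depends only on $\bar\VV$.

\subsection{The fixed point}
We define a new function $Y^\sharp$. In $\{0\le t\le T(x)\}$ it solves $\mathcal D_jY_j^\sharp=\mathcal F_j(Q,Y)$, with $Y^\sharp=\bar Y$ on $t=0$ and $Y^\sharp=Y^\flat$ on $t=T$. Both boundaries are inflow boundaries, since $0<\mu_j\le Cx^2<T'$. The speeds $\mu_j$ are $C^1$ in $t$, and the data agree at the origin, so $Y^\sharp$ is continuous. For $t>T(x)$ we let $\tilde Y^\sharp$ be independent of $t$.

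Below the shock we have
\[
\mathcal D_j\tilde Y_j^\sharp=\phi_j:=\tilde{\mathcal F}_j-\tilde\mu_j\p_t\bar Y_j,\qquad |\phi_j|\le Cx,\qquad|\p_t\phi_j|\le C(|\p_t\tilde Y|+x).
\]
Thus $y=\p_t\tilde Y^\sharp$ satisfies
\begin{equation}\label{yeq}
\mathcal D_jy_j=-(\p_t\mu_j)y_j+\p_t\phi_j,\qquad y|_{t=0}=0,\qquad y|_{t=T}=\frac{\mathsf y}{2x}+O(1).
\end{equation}
The last relation comes from \eqref{Yb} and $(T'-\mu_j)y_j=\frac d{dx}\tilde Y^\sharp_j(x,T)-\phi_j$. We integrate along characteristics. The flow distorts lengths in $t$ by a factor $1+O(\delta)$, and the length entering through the shock is at most $3x\,dx$. Minkowski's inequality gives
\[
\|y(x,\cdot)\|\le C_0\Bigl(\int_0^x\xi^{-3/2}\,\xi\,d\xi\Bigr)^{2/3}+C\int_0^x\xi^{1/3}d\xi\le3C_0x^{1/3}.
\]
Below the shock, $\p_x\tilde Y_j^\sharp=\phi_j-\mu_jy_j$ has norm $O(x^{7/3})$. Above it, $|\p_x\tilde Y^\sharp|\le|\mathsf y|+1$. So $Y^\sharp\in\mathfrak K$ if $\Lambda$ is large in terms of $C_0$ and $\mathsf y$, and $\delta$ is small.

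Each step of the construction solves ODEs with uniform Lipschitz constants, or a uniform contraction. Hence $Y\mapsto Y^\sharp$ is continuous in $C(\Omega)$. Schauder's theorem gives a fixed point.

\begin{proof}[Proof of Theorem~\ref{thm:dev}: existence]
At the fixed point, \eqref{unf} holds below the shock, with $Q$ Lipschitz and $Y\in W^{1,3/2}$. Define $\eta$ by $\eta_t=\lambda_3$ and $\eta=\bar\eta$ at $t=0$. The computation after \eqref{constr} is valid for a.e.\ $x$, so the constraints hold. Hence $U$ is a $C^1$ solution of \eqref{azi}.

By \eqref{ode}, $\eta(x,T)$ and $\bar\eta(-\zeta,T)$ have the same derivative $\sigma T'$. They therefore trace one curve $\s$, of speed $\sigma$. By \eqref{bc}, $\Psi(U^-,U^+)$ is constant along $\s$, and it vanishes at the origin. As $\epsilon>0$, the curve is a Lax shock. The solution is bounded, so the weak formulation and \eqref{entineq} also hold across the origin.

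Let $t=T_j(x)$ be the integral curve of $\mathcal D_j$ from the origin, and let $\s_j$ be its image under $\eta$. By \eqref{nf} and \eqref{Qt},
\begin{equation}\label{Tj}
T_1=\frac{\beta x^3}{2c_*}+O(x^4),\qquad T_2=\frac{\beta x^3}{c_*}+O(x^4).
\end{equation}
By uniqueness of $C^1$ solutions, $\VV=\bar\VV$ for $t\le T_1(x)$. Take $\bar t<T_1(\delta)$ small. Then the local solution agrees at both ends with the classical continuation.
\end{proof}

Since $N=W/J$, \eqref{Tj} shows that $-N$ is comparable to $t^{-2/3}$ on $\s_1$ and $\s_2$.

\subsection{The solution on the shock curve}
\begin{lemma}\label{lem:trace}
We have $\mathsf y=\bigl(\frac34\mathsf z,\frac{3\mathsf k}{2c_*},0\bigr)$. On $t=T(x)$,
\[
\tilde U=\mathsf u\,x^3+O_2(x^4),\qquad \tilde\eta=\tfrac25\mathsf m\,x^5+O_2(x^6),
\]
where $\mathsf u=c_*\mathsf z\,r_1+(0,0,\mathsf k,0)$ and $\nabla\lambda_3\cdot\mathsf u=\mathsf m$.
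\end{lemma}
\begin{proof}
On the shock, $\p_t\tilde U=\mathcal R\mathsf g\tilde Y+O_1(x^3)$ by \eqref{unf}, and $\p_x\tilde U=O_1(x^3)$ by \eqref{constr}. With \eqref{Yb} this gives the expansion of $\tilde U$, with $\mathsf u=\frac23\mathcal R\mathsf g\,\mathsf y$.

To identify $\mathsf u$, let $f$ be one of $k$, $a$, $b-c/\alpha$. Then $\nabla f\cdot r_3=0$, so $\p_x\bar f=\bar J\cdot(\text{const}+O(x))$ on the segment from $(-\zeta,T)$ to $(x,T)$. The integral of $\bar J$ over this segment is $O(x^4)$, by \eqref{nf} and \eqref{Tz}. Hence $\bar f(x,T)=f^++O(x^4)$. Comparing with \eqref{RH} and \eqref{BK}, we find
\[
\tilde a=O(x^4),\qquad \tilde k=\mathsf k\,x^3+O(x^4),\qquad \tilde b-c_*\tilde\Pi=2c_*\mathsf z\,x^3+O(x^4).
\]
This determines $\mathsf y$ and $\mathsf u$. Then $\nabla\lambda_3\cdot\mathsf u=c_*\bigl((1-\alpha)\mathsf z+\frac{\mathsf k}{2\gamma}\bigr)=\mathsf m$. Finally, $\frac d{dx}\tilde\eta(x,T)=T'\tilde\lambda_3-\tilde J=2\mathsf m\,x^4+O_1(x^5)$.
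\end{proof}

\subsection{Uniqueness of solutions}
Let $V$ be as in Definition~\ref{def:ent}, with the same data as $U$. Constants may now depend on $\sup|V|$. Fix $L$ so that $|F|\le LH$, and so that $L$ exceeds twice all wave speeds.

Let $U_0$ be a Lipschitz solution, translated in $\theta$ by a Lipschitz function $X(t)$. Combining the balance laws for $V$ with \eqref{entineq} for $\chi=k$ gives the relative energy inequality \cite{Da,DiP}:
\begin{equation}\label{rel}
\begin{aligned}
\p_tH+\p_\theta F&\le-b_{0,\theta}\bigl(R\,\delta b^2+2\alpha\mathcal I\bigr)-R\,\delta b\,\bigl(\Theta_{0,\theta}\delta k+a_{0,\theta}\delta a\bigr)+\dot X\mathcal L+CH,\\
\mathcal L&=R\bigl(b_{0,\theta}\delta b+a_{0,\theta}\delta a+\Theta_{0,\theta}\delta k\bigr)+(R/R_0-1)P_{0,\theta}.
\end{aligned}
\end{equation}
The term $CH$ accounts for the sources, which cancel to first order in $V-U_0$. Taking $X=0$ and integrating over cones, we get $V=U$ for $t<0$, and for $t\geq0$, $|\theta|>Lt$.

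We work in $|\theta|<\ell$. We write $o(1)$ for quantities that are small when $\ell$ and $t/\ell$ are small. By \eqref{entineq}, the function $R(k_0-k)_+$ is a subsolution of a linear continuity equation with velocity $b$. This yields the minimum entropy principle \cite{Ta}:
\begin{equation}\label{minp}
k(V)\ge k_*-o(1)\qquad\text{for }|\theta|<\ell-Lt .
\end{equation}

The solution ahead of the shock extends to the left up to the fold $\theta=f(t)$, where $\bar J=0$ and $x=-(1+o(1))\sqrt{t/3}$. Call this extension $U^R$, and put $\lambda=\lambda_3(U^R)$. The function $U^R$ is smooth for $\theta>f$ and continuous for $\theta\geq f$, and $\dot f=\lambda(f,t)$.

\begin{lemma}[The leading edge]\label{lem:edge}
There is a Lipschitz curve $h\ge f$ with $h(0)=0$, to the right of which $V=U^R$, with the following property. For a.e.\ small $t$ we have $\lambda(h,t)\le\dot h\le L$, and $V^-$ is the state behind the shock \eqref{RH} that runs into $V^+=U^R(h,t)$ with speed $\dot h$.
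\end{lemma}
\begin{proof}
Consider the Lipschitz curves $h\ge f$ with $h(0)=0$ and $\lambda(h,t)\le\dot h\le L$, to the right of which $V=U^R$. This family contains $Lt$, and it is compact under uniform convergence. Let $h$ minimize $\int h\,dt$.

The traces of $V$ on $h$ satisfy the jump conditions for a.e.\ $t$. So we only need to exclude that $V^-=V^+$ and $\dot h>\lambda(h,t)+3\kappa$ on a set of positive measure, for some $\kappa>0$. On such a set $h>f$ a.e., because $\dot h=\lambda$ a.e.\ on $\{h=f\}$. By the trace property, Egorov's theorem and \eqref{Hquad}, there are a subset $\mathcal S$ of positive measure and $\delta'>0$ such that
\[
F(V|U^R)\le(\lambda+\kappa)H(V|U^R),\qquad |\lambda-\lambda(h,t)|\le\kappa
\]
for $t\in\mathcal S$ and a.e.\ $\theta\geq f$ with $|\theta-h|<\delta'$.

Let $t_1$ be a density point of $\mathcal S$ with $h(t_1)>f(t_1)$, and let $t_2>t_1$ be close to $t_1$. Define $h_1=h$ up to time $t_1$. Afterwards let $\dot h_1=\dot h-\kappa$ on $\mathcal S\cap(t_1,t_2)$, and $\dot h_1=L$ otherwise. Then $0<h-h_1<\delta'$ on $(t_1,t_2]$, and $h_1>f$ after $t_1$. On $h_1$ we have $\dot h_1\ge\lambda$, and the right trace of $V$ satisfies $F-\dot h_1H\le0$. By \eqref{rel} and Gr\"onwall's inequality, $V=U^R$ to the right of $h_1$. Thus $\min(h,h_1)$ belongs to the family, which contradicts minimality.
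\end{proof}

As in \cite{Kr}, we translate the solution and pay for the translation with the dissipation at the shock. Here the constants matter. Put $X=h-\s$, $U_0(\theta,t)=U(\theta-X,t)$, $\varrho=2R_*/(1+\alpha)^2$, and
\[
\mathcal E(t)=\frac1\varrho\int_{-\ell+Lt}^{h(t)}H(V|U_0)\,d\theta .
\]
We first note the a priori bounds
\begin{equation}\label{apriori}
|X|\le2Lt,\qquad \mathcal E\le Ct^{5/3}.
\end{equation}
To prove the second, compare $V$ in a cone with the spatially constant solution that starts from $U_*$. Since $|U(\theta,0)-U_*|\le C|\theta|^{1/3}$, this gives $\int_{|\theta|<3Lt}|V-U_*|^2\le Ct^{5/3}$. On the same interval $|U_0-U_*|\le Ct^{1/3}$. For $\theta<-3Lt$ we have $V=U$, and hence $|V-U_0|\le C|X||\theta|^{-2/3}$.

\begin{lemma}[The boundary term]\label{lem:bdry}
For a.e.\ small $t$ we can write $\dot X=\mathsf d-nX/t$, where $0\le n\le\frac35$ and
\[
\varrho^{-1}(F-\dot hH)(V^-|U^-)\ge\beta t^{1/2}\mathsf d^2-o(1)\,t^{-3/2}X^2 .
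\]
Here $U^-$ is the left trace of $U$ on $\s$.
\end{lemma}
\begin{proof}
Let $-z$ be the label of the point $(h,t)$ in $U^R$. Then $(1-o(1))\sqrt{t/3}\le z\le Ct^{1/3}$. Integrating $\bar J$ between the labels $-z$ and $-\zeta$ gives
\begin{equation}\label{Xz}
X=(1+o(1))\,\beta z(z+\sqrt t)(z-\zeta).
\end{equation}
Let $\hat U$ be the state behind the shock that runs into $V^+$ and has the same pressure as $U^-$. Its speed is $\hat\sigma=b(V^+)+c(V^+)M(\Pi^--\Pi(V^+))$. Put $\mathsf d=\dot h-\hat\sigma$.

If $z=\zeta$, then $\hat U=U^-$ and $\hat\sigma=\dot\s$. By \eqref{constr} and \eqref{DPsi}, $\p_z\Psi(U^-,V^+)=O((z+\sqrt t)^2)$. Also $\p_z\hat\sigma=-\frac\beta2+o(1)$. Using \eqref{Xz}, we get
\[
|\hat U-U^-|\le C|X|,\qquad \hat\sigma-\dot\s=-\frac{nX}t,\qquad n=\frac{(1+o(1))\,t}{2z(z+\sqrt t)}\le\frac35 .
\]
Moreover $\hat\sigma-\lambda=(1+o(1))\frac\beta2(z+\sqrt t)$, with $\lambda=\lambda(h,t)$. This quantity is $o(1)$, and $\dot h\ge\lambda$. So Lemmas~\ref{lem:flux} and~\ref{lem:edge} give
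\[
\frac1\varrho(F-\dot hH)(V^-|\hat U)\ge(4-o(1))\int_{\hat\sigma}^{\dot h}(\dot h-\sigma)\min(\sigma-\lambda,\hat\sigma-\lambda)\,d\sigma\ge\bigl(\tfrac43-o(1)\bigr)(\hat\sigma-\lambda)\,\mathsf d^2 .
\]
The right side is at least $1.04\,\beta t^{1/2}\mathsf d^2$, because $\frac23(1+3^{-1/2})>1.05$. Finally $|V^--\hat U|\le C|\mathsf d|$. Replacing $\hat U$ by $U^-$ therefore costs at most $C|X|(|\mathsf d|+|X|)\le o(1)(t^{1/2}\mathsf d^2+t^{-3/2}X^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dev}: uniqueness]
Behind the shock we have $U_{0,\theta}=N_0r_3+O(1)$, with $N_0=W/J$ and $x\ge(1-o(1))\sqrt t$. By \eqref{nf} and \eqref{Qt},
\begin{equation}\label{Nb}
|N_0|\le\frac{1+o(1)}{(\gamma+1)t},\qquad (1+\alpha)^2\int N_0^2\,d\theta\le(1+o(1))\,\beta\int_{\sqrt t}^\infty\frac{dx}{3x^2-t}\le\frac{0.39\,\beta}{\sqrt t}.
\end{equation}
Up to bounded terms, $b_{0,\theta}=N_0$, $a_{0,\theta}=0$, $\Theta_{0,\theta}=c_0N_0/\gamma$ and $P_{0,\theta}=R_0c_0N_0$. By \eqref{Ilow} and \eqref{minp},
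\[
\frac{c_0}\gamma R\,|\delta k\,\delta b|\le\alpha R\,\delta b^2+\frac{R\Theta_0\,\delta k^2}{2\gamma}\le\alpha R\,\delta b^2+2\mathcal I .
\]
So the terms on the right of \eqref{rel} other than $\dot X\mathcal L$ are at most $((\gamma+1)|N_0|+C)H\le(1+o(1))H/t$.

The part of $\mathcal L$ that is linear in $V-U_0$ and contains $N_0$ is $N_0R_0(\delta b+c_0\delta\Pi)$. By \eqref{Hquad},
\[
|\mathcal L|\le|N_0|\bigl(2\sqrt{R_0H}+CH\bigr)+C\sqrt H .
\]
With \eqref{apriori} and \eqref{Nb}, and since $\sqrt{0.78}<0.9$, this gives $\varrho^{-1}\int|\mathcal L|\,d\theta\le0.9\,\beta^{1/2}t^{-1/4}\mathcal E^{1/2}$.

Now introduce
\[
\mathcal G=\mathcal E+\tfrac\beta2t^{-1/2}X^2,\qquad \xi_1=(\mathcal E/t)^{1/2},\qquad \xi_2=\beta^{1/2}t^{-3/4}|X|,\qquad \xi_3=\beta^{1/2}t^{1/4}|\mathsf d| .
\]
We integrate \eqref{rel}. The flux through the left boundary has a good sign. Lemma~\ref{lem:bdry} gives, in the sense of distributions,
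\begin{align*}
\dot{\mathcal G}&\le(1+o(1))\xi_1^2+0.9\,\xi_1(\xi_3+n\xi_2)-\xi_3^2+\xi_2\xi_3-\bigl(\tfrac14+n-o(1)\bigr)\xi_2^2\\
&\le(1.2025+o(1))\xi_1^2+(0.45+0.9n)\xi_1\xi_2-(n-o(1))\xi_2^2 .
\end{align*}
In the second line we maximized over $\xi_3$. For $0\le n\le\frac35$ we have
\[
(0.45+0.9n)^2<4\,(1.4-1.2025)(0.7+n);
\]
by convexity it suffices to check the two endpoints. Hence
\[
\dot{\mathcal G}\le\tfrac75\bigl(\xi_1^2+\tfrac12\xi_2^2\bigr)=\frac{7\mathcal G}{5t}.
\]
Thus $t^{-7/5}\mathcal G$ is nonincreasing. By \eqref{apriori}, $\mathcal G\le Ct^{3/2}$, and so $\mathcal G=0$. Therefore $X=0$ and $V=U$ for a short time, which may depend on $V$.

Suppose finally that $V=U$ up to a time $t_1\in(0,\bar t)$. We repeat the argument from the point $(\s(t_1),t_1)$. Now $U_\theta$ is bounded on each side of the shock, and the shock strength is bounded below. The same steps give, for some $\kappa>0$,
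\[
\dot{\mathcal E}+\kappa\mathsf d^2\le C\bigl(\mathcal E+X^2+|\dot X|\mathcal E^{1/2}\bigr),\qquad|\dot X|\le|\mathsf d|+C|X| .
\]
By Gr\"onwall's inequality, $\mathcal E+X^2$ remains zero for a short time. Hence $V=U$ on $[0,\bar t]$.
\end{proof}

\section{The higher order singularities}\label{sec:cusp}

This section completes the proof of Theorem~\ref{thm:main}. Throughout, $t>0$. We use the open regions
\[
\Omega_1=\{\s_1<\theta<\s_2\},\qquad \Omega_2=\{\s_2<\theta<\s\}.
\]

\subsection{Smoothness off the three curves}
Write $q=(q_1,q_2,q_3)=(Z,(K,A),N)$, and write \eqref{diff} as $L_lq_l=f_l(U,q)$.

\begin{proposition}\label{prop:smooth}
The solution is smooth in $\Omega_1$, and in $\Omega_2$ up to $\s$. For $i=1,2$ and all $n$, the function $L_i^nq$ is continuous across $\s_i$. The three curves are smooth.
\end{proposition}
\begin{proof}
We use regularity along characteristics, in the spirit of \cite{RR}. All spaces below are local. Let $\mathcal A_i^n$ be the class of functions $g$ for which $L_i^lg$ is bounded for $l\le n$.

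Label the $i$-characteristics by their position $m$ at time $\bar t$. In the coordinates $(m,t)$ we have $L_i=\p_t$ and $\p_t\theta_m=\theta_m\p_\theta\lambda_i$. For $l\neq i$,
\begin{equation}\label{side}
\mathcal T_lq_l=\kappa_lf_l,\qquad \mathcal T_l=\p_m+\kappa_l\p_t,\qquad \kappa_l=\frac{\theta_m}{\lambda_l-\lambda_i}.
\end{equation}
We use three elementary facts.
\begin{enumerate}[label=(\alph*)]
\item If $q\in\mathcal A_i^n$, then $U$, $q_i$ and $\kappa_l$ belong to $\mathcal A_i^{n+1}$. This is read off from the equations.
\item A continuous solution of a semilinear system of the form \eqref{side}, with coefficients in $\mathcal A_i^n$ and $W^{n,\infty}$ data on a line $m=\text{const}$, is in $\mathcal A_i^n$ on the domain of determinacy. This is the usual persistence of regularity.
\item If $q\in W^{n,\infty}$ and $q_l\in\mathcal A_i^{n+1}$ with $l\neq i$, then $q_l\in W^{n+1,\infty}$. Indeed $U$ is then in $W^{n+1,\infty}$, $L_lq_l$ is in $W^{n,\infty}$, and $L_i,L_l$ span all directions.
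\end{enumerate}
The backward $2$- and $3$-characteristics from a point of $\Omega_1$ reach $\s_1$ at positive times, and $q$ is smooth along $\s_1$. By (a), (b) and induction,
\begin{equation}\label{A1}
q\in\mathcal A_1^n\quad\text{on }\{\s_1\le\theta<\s_2\},\quad\text{for all }n .
\end{equation}
We now prove the following by induction:
\[
(P_n)\qquad q\in W^{n,\infty}\text{ on }\Omega_1\cup\Omega_2\cup\s,\qquad q\in\mathcal A_2^n\text{ on }\{\s_1<\theta\le\s\}.
\]
The statement $(P_0)$ is known. Assume $(P_n)$. By \eqref{A1} and (c), the functions $N,K,A$ are in $W^{n+1,\infty}(\Omega_1)$.

\step{The gain for $N$.} We claim that $N\in\mathcal A_2^{n+1}$ on $\{\s_1<\theta\le\s\}$. For $n=0$ this holds because $N=W/J$ is Lipschitz. Let $n\ge1$. Use the coordinates with $i=2$ in a thin tube of $3$-characteristics, starting from a line $m=\text{const}$ inside $\Omega_1$. Put $v=\p_t^nN$ and $g=\p_t^nZ$. By \eqref{side} and (a), $\mathcal T_1g$ is bounded, and
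\[
\mathcal T_3v=\kappa_3(\p_Zf_3)\,g+h_1v+h_0 ,
\]
where $\kappa_3\p_Zf_3$, $h_1$ and $h_0$ are Lipschitz in $t$.

Let $g_\varepsilon$ be a forward mollification of $g$ in $t$. By Friedrichs' commutator lemma, $g_\varepsilon$ and $\mathcal T_1g_\varepsilon$ are bounded uniformly in $\varepsilon$. Let $v_\varepsilon$ solve the equation for $v$, with $g_\varepsilon$ in place of $g$ and with the same Lipschitz data. Since $\kappa_1=-\kappa_3$, we have $2\kappa_3\p_t=\mathcal T_3-\mathcal T_1$. Therefore
\[
\mathcal T_3\p_tv_\varepsilon=\tfrac12(\p_Zf_3)\,\mathcal T_3g_\varepsilon+O(1+|\p_tv_\varepsilon|).
\]
By \eqref{K1}, $\p_Zf_3$ has uniformly bounded variation along $3$-characteristics. We integrate the first term by parts along them and apply Gr\"onwall's inequality. This bounds $\p_tv_\varepsilon$ uniformly. Letting $\varepsilon\to0$ proves the claim. By (c), $N\in W^{n+1,\infty}$ on $\Omega_2\cup\s$.

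\step{The slow variables.} By \eqref{sigma} and \eqref{bc}, the curve $\s$ is now $W^{n+2,\infty}$ and the trace $Y^-$ is $W^{n+1,\infty}$. In $\Omega_2$, the function $Y$ solves a semilinear hyperbolic system with $W^{n+1,\infty}$ coefficients and with these Cauchy data. The domain of dependence of each point is a compact subset of $\Omega_2\cup\s$. Hence $Y\in W^{n+1,\infty}$ there.

Next apply (b) to the equation for $Z$, starting from lines $m=\text{const}$ in $\Omega_2$. This gives $Z\in\mathcal A_2^{n+1}$ across $\s_2$ and throughout $\Omega_1$. By (c), $Z\in W^{n+1,\infty}(\Omega_1)$. Together with (a), this proves $(P_{n+1})$.

Finally, $q$ is continuous and all its $L_i$-derivatives are bounded near $\s_i$. By interpolation they are continuous. In particular $\dot\s_i=\lambda_i$ is smooth.
\end{proof}

We record a consequence. Near $\s_i$ and for $l\ne i$,
\begin{equation}\label{trans}
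\p_\theta q_l=\frac{f_l-L_iq_l}{\lambda_l-\lambda_i},\qquad \p_\theta L_iq_l=L_i\p_\theta q_l+\p_\theta\lambda_i\,\p_\theta q_l .
\end{equation}
So $q_l$ and $L_iq_l$ are $C^1$ across $\s_i$.

\subsection{Singularities on \texorpdfstring{$\s_2$}{s2}}
We return to the coordinates $(x,t)$. Let $y=\p_t\tilde Y=(y_Z,y_K,y_A)$ and $d_j=t-T_j(x)$. Since $\p_t=L_3$,
\begin{equation}\label{conv}
y_j=g_j\p_\theta Y_j+\text{(continuous)},\qquad \theta-\s_j(t)=(g_j+o(1))\,d_j\quad\text{as }\theta\to\s_j(t).
\end{equation}
Consider the $j$-characteristic that leaves the shock at the label $x_0$. Along it $\mathcal D_jd_j=O(d_j)$, with a coefficient that converges as $x_0\to0$. Hence
\begin{equation}\label{dj}
d_j=(1+O(x))\,x_0^2 ,
\end{equation}
and $d_j/x_0^2$ has a limit as $x_0\to0$, locally uniformly in $x$.

Let $\upsilon=\p_t\tilde\Upsilon$. It equals $R^{-1}(y_K,-y_A)$ plus a continuous function which is $O(x)$. By \eqref{Ups}, \eqref{yeq} and Lemma~\ref{lem:trace},
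\[
\mathcal D_2\upsilon=(\mu_2\mathcal M-\p_t\mu_2)\upsilon+O(x),\qquad \upsilon|_{t=0}=0,\qquad \upsilon|_{t=T}=\frac{\mathsf y_K}{2R_*x}(1,0)+O(1).
\]
The coefficients and the source are continuous. To the left of $\s_2$ the characteristics start on $t=0$. There $y_K$ and $y_A$ are $O(x)$, and they are continuous up to $\s_2$. In $\Omega_2$, integration from the shock gives
\begin{equation}\label{yK}
y_K=\tfrac12\mathsf y_K(1+O(x))\,d_2^{-1/2}+O(1),\qquad y_A=O(d_2^{-1/2}).
\end{equation}
As $x_0\to0$, the fundamental matrix of this ODE converges to the one along $\s_2$. There $\mu_2\,dx=dt$ and $x=O(t^{1/3})$, so its first column is $\approx(1,\frac{c_*^2t}{\alpha\gamma})$. Thus the following limits exist as $\theta\downarrow\s_2(t)$:
\[
\lim d_2^{1/2}y_K\approx\frac{3\mathsf k}{4c_*},\qquad \lim d_2^{1/2}y_A\approx-\frac{c_*^2t}{\alpha\gamma}\cdot\frac{3\mathsf k}{4c_*}.
\]
By \eqref{conv}, these are the cusps of $k$ and $a$ stated in Theorem~\ref{thm:main}(iv).

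By \eqref{trans}, the functions $N,Z,L_2N,L_2Z$ are $C^1$ across $\s_2$. Hence $b$ and $\Pi$ are $C^2$, which gives the cusp of $R=e^{\Pi-k/\gamma}$. Next,
\[
\p_\theta L_2b=L_2b_\theta+b_\theta^2,\qquad \p_\theta L_2\Pi=L_2\Pi_\theta+b_\theta\Pi_\theta .
\]
The right sides are smooth functions of $U,N,Z,L_2N,L_2Z$. So $L_2b$ and $L_2\Pi$ are $C^2$ as well. By \eqref{azi},
\[
b_\theta=-L_2\Pi-\tfrac\gamma\alpha a,\qquad \Pi_\theta=-e^{-2\alpha\Pi-k/\gamma}(L_2b+2ab).
\]
Therefore $b_\theta$ and $\Pi_\theta$ inherit cusps of order $\frac32$ from $a$ and $k$, with the stated amplitudes. We have $\Am[\Pi]>0$, because $-\Pi_\theta$ is comparable to $t^{-2/3}$ while $\Am[a]=O(t)$. This proves (iv).

\subsection{Singularities on \texorpdfstring{$\s_1$}{s1}}
By \eqref{diff}, $\p_K\mathcal F_1=-\frac W{8\gamma}+O(J)$ and $\p_A\mathcal F_1=O(J)$. Hence \eqref{yeq} reads
\begin{equation}\label{yZ}
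\mathcal D_1y_Z=\kappa\,y_Z+\Bigl(\frac{c_*\mathsf e}{16\gamma}+O(x)\Bigr)y_K+O(x^2)\,y_A+O(x),\qquad y_Z|_{t=T}=\frac{3\mathsf z}{8x}+O(1),
\end{equation}
where $\kappa$ is continuous and bounded.

Follow the $1$-characteristic that leaves the shock at $x_0$, and let $x_0\to0$. It crosses $\s_2$ at a label $x_e$, where $d_1=T_2-T_1$. By \eqref{Tj} and \eqref{dj},
\[
x_e^3=(1+o(1))\,\frac{2c_*}\beta\,x_0^2 .
\]
For $x_0\le x\le x_e$ we have $t=O(x_0^2)$, and so
\[
\mathcal D_1d_2=\mu_1(x,t)-\mu_2(x,T_2)=-\frac{3\beta x^2}{2c_*}+O(x^3+x_0^2).
\]
Integrating from $x$ to $x_e$ gives $d_2=(1+O(x_e))\frac\beta{2c_*}(x_e^3-x^3)$, uniformly on this interval. Since $\int_0^1(1-s^3)^{-1/2}ds=\frac13B(\frac13,\frac12)$, we obtain
\begin{equation}\label{beta}
\int_{x_0}^{x_e}d_2^{-1/2}\,dx=(1+o(1))\,\tfrac13B(\tfrac13,\tfrac12)\Bigl(\frac{2c_*}\beta\Bigr)^{1/3}x_0^{-1/3}.
\end{equation}
For $x>x_e$ the functions $y_K$ and $y_A$ are bounded. Integrating \eqref{yZ} up to a fixed $x$, and using \eqref{yK} and \eqref{beta}, we find
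\[
y_Z=\frac{3\mathsf z}{8x_0}e^{\int\kappa}+(1+o(1))\,e^{\int\kappa}\,\frac{\mathsf e\,\mathsf k}{64\gamma}B(\tfrac13,\tfrac12)\Bigl(\frac{2c_*}\beta\Bigr)^{1/3}x_0^{-1/3}.
\]
The factor $e^{\int\kappa}$ converges as $x_0\to0$, and its limit is $1+O(x)$. If $\gamma\ne\frac53$, the first term dominates. If $\gamma=\frac53$, then $\mathsf z=0$, $\mathsf k/\gamma=\frac4{27}\mathsf e^3$ and $2c_*/\beta=3/\mathsf e$. In view of \eqref{dj}, the following limit exists as $\theta\downarrow\s_1(t)$:
\begin{equation}\label{Zlim}
\Lambda_1:=\lim d_1^{\,2-\nu}y_Z\approx\begin{cases}\frac38\mathsf z,&\gamma\ne\frac53,\\[2pt]\frac{3^{1/3}}{432}B(\frac13,\frac12)\,\mathsf e^{11/3},&\gamma=\frac53.\end{cases}
\end{equation}

The solution is smooth up to $\s_1$ from the left. By \eqref{trans}, the functions $N,K,A$ are $C^1$ across $\s_1$. Hence, up to continuous functions, $b_{\theta\theta}=Z_\theta=-c\,\Pi_{\theta\theta}$. By \eqref{conv} and \eqref{Zlim}, $\Pi$ has a cusp of order $\nu$ with
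\[
\Am[\Pi]=-\frac{2\Lambda_1}{\nu(\nu-1)}(2c)^{-\nu}.
\]
This gives the amplitudes of $\Pi$, $b$ and $R$ in (v).

Differentiating the first identity in \eqref{trans} gives, for $l=2,3$,
\[
\p_\theta^2q_l=\frac{\p_Zf_l}{\lambda_l-\lambda_1}\,Z_\theta+\text{(continuous)}.
\]
By \eqref{diff}, the coefficient $\p_Zf_l$ equals $-K$ for $K$, $\omega+2c$ for $A$, and $(\alpha-1)N+O(1)$ for $N$. Since $w_\theta=2N+\frac c{2\alpha\gamma}K$, the rest of (v) follows.

\subsection{The shock curve}
The jumps in (iii) follow from \eqref{Tz} and \eqref{BK}. To prove \eqref{sexp}, write $\s=\lambda_*t+t^2\vartheta(t)$ and $\varsigma=\sqrt t$. Since $\s=\bar\eta(-\zeta,T)$, \eqref{nf} and \eqref{Tz} give $\vartheta=O_2(1)$.

Regard $\vartheta$ for the moment as a bounded parameter. Put $x=\varsigma\xi$ in the equation $\bar\eta(x,t)=\lambda_*t+t^2\vartheta$, and divide by $\varsigma^3$. The result is
\[
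\beta(\xi^3-\xi)=\varsigma\bigl(\phi(\xi,\varsigma)-\vartheta\bigr),
\]
with $\phi$ smooth. It has a smooth root $\xi(\varsigma,\vartheta)=1+\frac\varsigma{2\beta}(\phi(1,0)-\vartheta)+O(\varsigma^2)$. The two outer roots of the original equation are $x=\pm\varsigma\,\xi(\pm\varsigma,\vartheta)$.

Let $\Sigma(\varsigma,\vartheta)$ be the value of \eqref{sigma} on the two corresponding states of $\bar U$. Since $\sigma$ is symmetric, $\Sigma$ is even in $\varsigma$. Using $\p_x\bar\lambda_3(0)=\beta$, we find along the shock
\[
\Sigma=\lambda_*+t\bigl(\text{const}-\tfrac12\vartheta\bigr)+O_2(t^2).
\]
The true speed differs from $\Sigma$ in two ways, and Lemma~\ref{lem:trace} computes both. First, the state behind the shock contains $\tilde U$, which adds $\frac12\mathsf m\,t^{3/2}$. Second, the label behind the shock is $\varsigma\,\xi(\varsigma,\vartheta-\tilde\eta/t^2)$. This moves the label by $\frac{\mathsf m}{5\beta}t^{3/2}$ and adds $\frac1{10}\mathsf m\,t^{3/2}$ to the speed. Both errors are $O_2(t^2)$. Therefore
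\[
t\dot\vartheta+\tfrac52\vartheta=\text{const}+\tfrac35\mathsf m\,t^{1/2}+O_2(t).
\]
The bounded solution is $\vartheta=\text{const}+\frac15\mathsf m\,t^{1/2}+O_3(t)$. This is \eqref{sexp}. Together with Theorem~\ref{thm:dev} and Proposition~\ref{prop:smooth}, it completes the proof of Theorem~\ref{thm:main}. \qed

\section{Shock development for 2D Euler}

\begin{proof}[Proof of Theorem~\ref{thm:soft}]
The open set of data is given by Theorem~\ref{thm:form}(iii). By \eqref{sym}, the fields $u_\theta,u_r,\rho,p,S$ have the same cusp orders as $b,a,R,\Pi,k$. So existence, uniqueness and the table follow from Theorem~\ref{thm:main}. For the optimality of $u_r$ and $S$ on $\s_1$, note that $\omega+2c$ and $k_\theta$ are continuous at the pre-shock. Since $\mathsf m>0$ for all $\gamma>1$, we have $t^{1/2}\dddot\s\to\frac38\mathsf m\neq0$. Thus $\s$ is $C^{2,\frac12}$ and no better. Finally, on $\s_1$ the amplitude $\Am[\Pi]$ is negative for $\gamma\le\frac53$ and positive for $\gamma>\frac53$.
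\end{proof}

For the solutions of \cite{BDSV} with $C^\infty$ data we have $\alpha=\frac12$ and $\omega>0$. Hence the dominant Riemann variable $w$ and the radial velocity are exactly $C^{2,\frac12}$ across $\s_1$, and the angular velocity and the pressure are exactly $C^{2,\frac12}$ across $\s_2$. These are the regularities conjectured in \cite[\S3.4]{BDSV}.

\end{document}
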